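\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\la{\langle}
\def\ra{\rangle}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\om{\omega}
\def\Tb{\overline T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Fractional diffusion in the FPU-$\beta$ chain: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mellet and Merino-Aceituno showed that the linearized Boltzmann phonon equation of the FPU-$\beta$ chain leads, at large scales, to a fractional heat equation with generator $-\kappa(-\Delta)^{4/5}$. We give a short proof of their theorem, for all square integrable initial data and with the same value of $\kappa$. It combines the energy inequality with one explicit test function, chosen so that the singular collision invariant cancels exactly. The same test function shows that the convergence is strong at every positive time.
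\end{abstract}

\section{Introduction}

This paper concerns heat transport in the FPU-$\beta$ chain, a one-dimensional crystal in which neighboring atoms interact through a harmonic potential with a small quartic correction. Kinetic theory describes the vibrations of the chain as a gas of phonons, whose density obeys a Boltzmann equation \cite{Spohn}. Phonons with small wave number $k$ travel at a speed of order one but seldom collide: their collision frequency is of order $|k|^{5/3}$. This was found by Pereverzev \cite{Per} and proved by Lukkarinen and Spohn \cite{LS}, and it causes Fourier's law to fail.

The law that replaces it was derived by Mellet and Merino-Aceituno \cite{MM}. With $L$ the linearized collision operator and $\om$ the dispersion relation, they proved that the solution of
$$\eps^{8/5}\pa_t f^\eps+\eps\,\om'(k)\pa_x f^\eps=L(f^\eps)$$
converges weakly to a solution $T(t,x)$ of $\pa_tT+\kappa(-\Delta)^{4/5}T=0$. Our purpose is to give a simpler proof of this result.

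\medskip

Fractional diffusion limits of linear kinetic equations go back to \cite{MMM} and \cite{JKO}; degenerate collision frequencies are also treated in \cite{BMP1}. The special feature of the FPU-$\beta$ chain is that $L$ annihilates both the constants and the function $\om^{-1}$. The latter is not square integrable, so it is absent from the limit. However, the dissipation does not control it, and it changes the value of $\kappa$.

The proof in \cite[Sections 6 and 7]{MM} keeps track of the amplitude of this singular mode. A Laplace--Fourier transform gives two coupled equations, for the amplitude and for the temperature. One then needs the limits of three symbols, estimates for two remainders, which rest on an improved weighted bound for the integral part of $L$, and a lower bound on one of the symbols, from which the convergence of the amplitude follows. To our knowledge this is the only complete proof available; the recent review \cite{GLM} also proceeds by Laplace--Fourier transform. Spectral methods for fractional limits are developed in \cite{BM,BKM}. Menegaki and Xiang \cite{MX} determine the low frequency spectrum for the FPU-$\beta$ chain, but around nonsingular equilibria, for which both null modes are bounded.

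\medskip

In the proof below the singular amplitude is never estimated. We test the equation against a single explicit function, and fix one parameter in it so that the coefficient of this amplitude is zero. This leaves a scalar equation with one error term, which is small because a compact operator maps weakly convergent sequences to strongly convergent ones. The Laplace transform, the improved weighted bound, the remainder estimates and the lower bound on the symbol all become unnecessary. We use no result of \cite{MM}. We do rely on three facts about $L$ from \cite{LS}, which are also taken as known in \cite{MM}.

Several ingredients come from earlier work. Our test function solves the auxiliary equation of Mellet's moments method \cite{Mellet}, with a suitably chosen collision invariant on the right hand side. The choice of this invariant is a dual form of the elimination between the two equations of \cite{MM}, and Lemma \ref{lem:I} is the scaling computation of \cite[Proposition 6.4]{MM} with the Laplace variable set to zero. Compactness is used for a related purpose in \cite[Section 2]{MX}, to invert the microscopic part of an eigenvalue problem.

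\medskip

Section \ref{sec:model} recalls the model and Section \ref{sec:result} states the result. The facts from \cite{LS} are listed in Section \ref{sec:L}, and the theorem is proved in Section \ref{sec:proof}. Section \ref{sec:strong}, on strong convergence, is a complement and is not needed for the theorem.

\section{FPU-$\beta$ chain: The kinetic model}\label{sec:model}

The wave number $k$ lies in $\TT=\RR/\ZZ$, which we identify with $(-\frac12,\frac12]$. The dispersion relation and the group velocity are
$$\om(k)=|\sin(\pi k)|,\qquad \om'(k)=\pi\,\mathrm{sgn}(k)\cos(\pi k).$$
Write the phonon density as $\frac{\Tb}{\om}(1+f)$, where $\Tb>0$ is the equilibrium temperature. Up to a numerical factor, the linearized four phonon collision operator is then $\Tb^2L$, with
\begin{align}
L(f)=\om\int_{\TT^3}&\delta(k+k_1-k_2-k_3)\,\delta(\om+\om_1-\om_2-\om_3)\nonumber\\
&\times\big[\om_3f_3+\om_2f_2-\om_1f_1-\om f\big]\,dk_1\,dk_2\,dk_3.\label{eq:L}
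\end{align}
Here $\om_i=\om(k_i)$ and $f_i=f(k_i)$. A rigorous meaning is given to \eqref{eq:L} in \cite{LS}: in the variable $2\pi k$, our $L$ is $-(2\pi)^{-2}$ times the operator called $\tilde L$ there. It has the form
$$L(f)=Kf-Vf,$$
where $K$ is an integral operator with a real symmetric kernel, and $V(k)$ is the collision frequency, which comes from the last term in the bracket. The constant $v_0>0$ below is defined by $V(k)\sim v_0\,\om(k)^{5/3}$ as $k\to0$ (see Proposition \ref{prop:LS}).

We write $\la f\ra=\int_\TT f\,dk$, and $\|\cdot\|$ for the norm of $L^2(\TT)$. Functions may be complex valued; note that $\la fg\ra$ involves no conjugation.

\section{Main result}\label{sec:result}

We study the Cauchy problem
\begin{equation}\label{eq:kin}
\eps^{8/5}\pa_tf^\eps+\eps\,\om'(k)\pa_xf^\eps=\Tb^2L(f^\eps),\qquad f^\eps(0,x,k)=f_0(x,k),
\end{equation}
for $x\in\RR$ and $k\in\TT$. Define $\kappa_1,\kappa_2,\kappa_3$ by
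\begin{equation}\label{eq:kappaj}
\kappa_{j+1}=\frac65\int_0^\infty\Big(\frac{\pi z}{v_0}\Big)^{\frac35(1-j)}\frac{dz}{1+z^2},\qquad j=0,1,2.
\end{equation}
These are the three constants of \cite{MM}, and the following is Theorem 4.1 of that paper.

\begin{theorem}[Mellet and Merino-Aceituno]\label{thm:main}
Let $f_0\in L^2(\RR\times\TT)$. As $\eps\to0$, the solution $f^\eps$ of \eqref{eq:kin} converges weakly-$*$ in $L^\infty((0,\infty);L^2(\RR\times\TT))$ to the solution $T(t,x)$ of
\begin{equation}\label{eq:T}
\pa_tT+\frac{\kappa}{\Tb^{6/5}}(-\Delta_x)^{4/5}T=0,\qquad T(0,x)=\int_\TT f_0(x,k)\,dk,
\end{equation}
where $\kappa=\kappa_1-\kappa_2^2/\kappa_3\in(0,\infty)$.
\end{theorem}

The method also gives the following improvement, which is not contained in \cite{MM}.

\begin{proposition}\label{prop:strong}
In Theorem \ref{thm:main}, $f^\eps(t)\to T(t)$ strongly in $L^2(\RR\times\TT)$ for every $t>0$.
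\end{proposition}

\section{Properties of the operator $L$}\label{sec:L}

Let $L^2_V$ be the Hilbert space with norm $\|f\|_V=\la V|f|^2\ra^{1/2}$, and set $B=V^{-1}K$, so that $L=V(B-1)$.

\begin{proposition}[Lukkarinen and Spohn \cite{LS}]\label{prop:LS}\leavevmode
\begin{enumerate}
\item[(i)] The function $V$ is even and continuous, $C^{-1}\om^{5/3}\le V\le C\om^{5/3}$ for some $C>0$, and $V\om^{-5/3}\to v_0>0$ as $k\to0$.
\item[(ii)] The operator $B$ is compact and self-adjoint on $L^2_V$, and $B\le1$.
\item[(iii)] The kernel of $1-B$ in $L^2_V$ is $N=\mathrm{Span}\,\{1,\om^{-1}\}$.
\end{enumerate}
\end{proposition}

Part (i) is Lemma 4.1 of \cite{LS}. Part (ii) is Proposition 2.4 there, transported by the unitary map $f\mapsto V^{1/2}f$ from $L^2_V$ to $L^2(\TT)$. That proposition also says that $Bf=f$ if and only if $\om f$ is a collision invariant. Since $\om f$ is integrable for $f\in L^2_V$, part (iii) follows from Theorem 2.2 of \cite{LS}, by which the integrable collision invariants are the linear combinations of $1$ and $\om$.

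\medskip

We note some immediate consequences. As $V$ is bounded, $L^2(\TT)$ embeds continuously in $L^2_V$, and $L$ is bounded, self-adjoint and nonpositive on $L^2(\TT)$. As $\om^{-1}\notin L^2(\TT)$, the kernel of $L$ in $L^2(\TT)$ consists of the constants. We also have
\begin{equation}\label{eq:K}
Km=Vm\quad(m\in N),\qquad \la g\,Kf\ra=\la f\,Kg\ra\quad(f,g\in L^2_V).
\end{equation}
Every $f\in L^2_V$ can be written uniquely as
\begin{equation}\label{eq:dec}
f=a(f)+b(f)\,\om^{-1}+f^\perp,\qquad f^\perp\perp N\ \mbox{ in }L^2_V.
\end{equation}
The linear form $a$ is continuous on $L^2_V$, hence on $L^2(\TT)$, and $a(1)=1$. Finally, the eigenvalues of the compact operator $B$ cannot accumulate at $1$, so $1-B\ge c_0>0$ on the orthogonal complement of $N$. Therefore
\begin{equation}\label{eq:gap}
-\la\bar f\,L(f)\ra\ge c_0\|f^\perp\|_V^2 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

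\subsection{Fourier transform and a priori estimate}

Since $L$ is a bounded perturbation of free transport, \eqref{eq:kin} has a unique solution in $L^2(\RR\times\TT)$. Let $\widehat{f^\eps}(t,\xi,k)$ be its Fourier transform in $x$. For fixed $\xi\neq0$, set
\begin{equation}\label{eq:scaling}
\delta=\Tb^{-2}\eps\,\xi,\qquad s=\Tb^{-6/5}|\xi|^{8/5}\,t,\qquad g=\widehat{f_0}(\xi,\cdot).
\end{equation}
Then $\widehat{f^\eps}(t,\xi,\cdot)=u_\delta(s)$, where $u_\delta$ solves the differential equation in $L^2(\TT)$
\begin{equation}\label{eq:u}
|\delta|^{8/5}\pa_su_\delta=L_\delta u_\delta,\qquad u_\delta(0)=g,\qquad L_\delta:=L-i\delta\om'.
\end{equation}
In the same variables, the solution of \eqref{eq:T} is $\widehat T(t,\xi)=e^{-\kappa s}\la g\ra$.

Multiply \eqref{eq:u} by $\bar u_\delta$, integrate, and take the real part. By \eqref{eq:gap},
\begin{equation}\label{eq:energy}
\|u_\delta(s)\|^2+2c_0|\delta|^{-8/5}\int_0^s\|u_\delta^\perp\|_V^2\,d\sigma\le\|g\|^2\qquad\mbox{for all }s\ge0.
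\end{equation}

\subsection{The test function}

The theorem follows from \eqref{eq:energy} and the next proposition, which is proved in Section \ref{sec:asym}. The point is that $b(f)$ does not appear in \eqref{eq:key}.

\begin{proposition}\label{prop:test}
For $0<|\delta|\le1$ there exist $\vphi_\delta\in L^2(\TT)$ and $\lambda_\delta,\eta_\delta\ge0$ such that, for all $f\in L^2(\TT)$,
\begin{equation}\label{eq:key}
\Big|\,|\delta|^{-8/5}\la f\,L_\delta\vphi_\delta\ra+\lambda_\delta\,a(f)\Big|\le\eta_\delta\,|\delta|^{-4/5}\|f^\perp\|_V,
\end{equation}
and such that $\|\vphi_\delta-1\|\to0$, $\lambda_\delta\to\kappa$ and $\eta_\delta\to0$ as $\delta\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integrals \eqref{eq:kappaj} are finite. The Cauchy--Schwarz inequality gives $\kappa_2^2<\kappa_1\kappa_3$, since $z^{3/10}$ and $z^{-3/10}$ are not proportional. Thus $\kappa\in(0,\infty)$.

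Fix $g\in L^2(\TT)$. By \eqref{eq:energy}, $u_\delta$ is bounded in $L^\infty((0,\infty);L^2(\TT))$. Let $u$ be its weak-$*$ limit along some sequence $\delta\to0$. Passing to the limit in \eqref{eq:u} in the sense of distributions gives $L(u)=0$, so $u=\rho(s)$ does not depend on $k$. In particular $\la u\ra=a(u)=\rho$.

Now multiply \eqref{eq:u} by $\vphi_\delta$ and integrate in $k$ and $s$. Since $\la\vphi_\delta L_\delta u_\delta\ra=\la u_\delta L_\delta\vphi_\delta\ra$, we obtain from \eqref{eq:key} and \eqref{eq:energy}
$$
\Big|\la\vphi_\delta u_\delta(s)\ra-\la\vphi_\delta g\ra+\lambda_\delta\int_0^sa(u_\delta)\,d\sigma\Big|
\le\frac{\eta_\delta}{|\delta|^{4/5}}\int_0^s\|u_\delta^\perp\|_V\,d\sigma
\le\eta_\delta\sqrt{\frac{s}{2c_0}}\,\|g\|.
$$
The first term on the left converges to $\rho$ weakly-$*$ in $L^\infty(0,\infty)$. The other two converge for each $s$ and are locally uniformly bounded. Hence
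$$\rho(s)-\la g\ra+\kappa\int_0^s\rho\,d\sigma=0\qquad\mbox{for a.e. }s>0,$$
that is, $\rho(s)=e^{-\kappa s}\la g\ra$. The limit does not depend on the sequence, so
\begin{equation}\label{eq:mode}
u_\delta\rightharpoonup e^{-\kappa s}\la g\ra\quad\mbox{weakly-$*$ in }L^\infty((0,\infty);L^2(\TT))\mbox{ as }\delta\to0.
\end{equation}

To return to the variable $x$, let $\Phi\in L^1((0,\infty);L^2(\RR\times\TT))$. By Minkowski's inequality, $G(\xi)=\int_0^\infty\|\widehat\Phi(t,\xi,\cdot)\|\,dt$ belongs to $L^2(\RR)$. The change of time in \eqref{eq:scaling} does not involve $\eps$, so \eqref{eq:mode} gives
$$\int_0^\infty\Big\la\big(\widehat{f^\eps}-\widehat T\big)\,\overline{\widehat\Phi}\Big\ra(t,\xi)\,dt\longrightarrow0\qquad\mbox{for a.e. }\xi.$$
This quantity is bounded in modulus by $2\|\widehat{f_0}(\xi,\cdot)\|\,G(\xi)\in L^1(\RR)$. Dominated convergence and Plancherel's theorem conclude the proof.
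\end{proof}

\subsection{Proofs of the asymptotic results}\label{sec:asym}

For $k\ne0$, let
$$q_\delta=\frac{i\delta\om'}{V+i\delta\om'},\qquad\theta_\delta=\frac{(\delta\om')^2}{V^2+(\delta\om')^2}\le1 .$$
Since $V$ is even and $\om'$ is odd,
\begin{equation}\label{eq:q}
\mathrm{Re}\,q_\delta=|q_\delta|^2=\theta_\delta,\qquad\mathrm{Im}\,q_\delta\mbox{ is odd in }k.
\end{equation}
The integrals $I_j=\la V\theta_\delta\,\om^{-j}\ra$, $j=0,1,2$, are positive. They are finite because $V\om^{-2}\le C|k|^{-1/3}$.

\begin{lemma}\label{lem:I}
For $j=0,1,2$, we have $|\delta|^{(3j-8)/5}I_j\to\kappa_{j+1}$ as $\delta\to0$.
\end{lemma}

\begin{proof}
With $k=|\delta|^{3/5}y$,
$$|\delta|^{(3j-8)/5}I_j=2\int_0^{\frac12|\delta|^{-3/5}}\frac{V}{|\delta|}\,\Big(\frac{\om}{|\delta|^{3/5}}\Big)^{-j}\frac{(\om')^2}{(V/\delta)^2+(\om')^2}\,dy.$$
By Proposition \ref{prop:LS} (i) and $|\om'|\le\pi$, the integrand is at most $Cy^{5/3-j}/(1+y^{10/3})$, which is integrable on $(0,\infty)$. For fixed $y>0$ we have $V/|\delta|\to v_0(\pi y)^{5/3}$, $\om/|\delta|^{3/5}\to\pi y$ and $\om'\to\pi$. By dominated convergence, the limit is
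$$2\int_0^\infty\frac{\pi^2\,v_0(\pi y)^{5/3-j}}{v_0^2(\pi y)^{10/3}+\pi^2}\,dy .$$
The substitution $\pi z=v_0(\pi y)^{5/3}$ turns this into \eqref{eq:kappaj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Define
$$m_\delta=1-\frac{I_1}{I_2}\,\om^{-1}\in N,\qquad\vphi_\delta=\frac{Vm_\delta}{V+i\delta\om'},\qquad\psi_\delta=m_\delta-\vphi_\delta=q_\delta m_\delta .$$
By Lemma \ref{lem:I}, $I_1/I_2\le C|\delta|^{3/5}$.

\smallskip\noindent\emph{Convergence of $\vphi_\delta$.}
Clearly $\vphi_\delta(k)\to1$ for $k\neq0$. The modulus $|V+i\delta\om'|$ is at least $V$. It is also at least $c|\delta|$, because $|\delta|\le1$ and $V+|\om'|$ is bounded away from zero. It is thus at least $c\,V^{2/5}|\delta|^{3/5}$, with another $c>0$, and
$$|\vphi_\delta|\le1+C\,V^{3/5}\om^{-1}\le C.$$
Hence $\vphi_\delta\to1$ in $L^2(\TT)$.

\smallskip\noindent\emph{Cancellation of the singular mode.}
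The functions $V$, $\om$ and $m_\delta$ are even, so \eqref{eq:q} gives
\begin{equation}\label{eq:moments}
\la V\om^{-1}\psi_\delta\ra=I_1-\frac{I_1}{I_2}I_2=0,\qquad
\la V\psi_\delta\ra=\|\psi_\delta\|_V^2=I_0-\frac{I_1^2}{I_2}=:|\delta|^{8/5}\lambda_\delta .
\end{equation}
By Lemma \ref{lem:I}, $\lambda_\delta\to\kappa_1-\kappa_2^2/\kappa_3=\kappa$. Next, by \eqref{eq:K},
$$L_\delta\vphi_\delta=K\vphi_\delta-(V+i\delta\om')\vphi_\delta=K\vphi_\delta-Vm_\delta=-K\psi_\delta .$$
We pair this with $f$, decomposed as in \eqref{eq:dec}, and use \eqref{eq:K} and \eqref{eq:moments}:
\begin{align*}
-\la f\,L_\delta\vphi_\delta\ra&=a(f)\la V\psi_\delta\ra+b(f)\la V\om^{-1}\psi_\delta\ra+\la f^\perp K\psi_\delta\ra\\
&=|\delta|^{8/5}\lambda_\delta\,a(f)+\la Vf^\perp B\psi_\delta\ra .
\end{align*}
The Cauchy--Schwarz inequality now gives \eqref{eq:key} with $\eta_\delta=\|B(|\delta|^{-4/5}\psi_\delta)\|_V$.

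\smallskip\noindent\emph{The error term.}
By \eqref{eq:moments}, the functions $|\delta|^{-4/5}\psi_\delta$ remain bounded in $L^2_V$ as $\delta\to0$. On each set $\{|k|\ge r\}$, $r>0$, they are bounded by $C_r|\delta|^{1/5}$, since $|q_\delta|\le\pi|\delta|/V$. They therefore tend to zero weakly in $L^2_V$. As $B$ is compact, $\eta_\delta\to0$.
\end{proof}

\section{Proof of Proposition \ref{prop:strong}}\label{sec:strong}

By Plancherel's theorem, \eqref{eq:energy} and dominated convergence in $\xi$, it is enough to show that $u_\delta(s)\to e^{-\kappa s}\la g\ra$ in $L^2(\TT)$ for each $s>0$ and $g\in L^2(\TT)$. By linearity, we may treat the cases $\la g\ra=0$ and $g=1$ separately.

\medskip

Suppose that $\la g\ra=0$. Then $g$ is orthogonal in $L^2(\TT)$ to the kernel of $L$, and the spectral theorem gives $\|e^{\tau L}g\|\to0$ as $\tau\to\infty$. Both $e^{\tau L}$ and $e^{\tau L_\delta}$ are contraction semigroups. For fixed $\tau$ and $\delta$ so small that $s|\delta|^{-8/5}\ge\tau$, Duhamel's formula yields
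$$\|u_\delta(s)\|\le\|e^{\tau L_\delta}g\|\le\|e^{\tau L}g\|+\pi|\delta|\tau\|g\|.$$
We conclude by letting $\delta\to0$ and then $\tau\to\infty$.

\medskip

Suppose that $g=1$. As in the Hilbert expansion method (see \cite{BMP2} for fractional limits), we compare $u_\delta$ with an approximate solution. The difference $w_\delta=u_\delta-e^{-\kappa s}\vphi_\delta$ satisfies
$$\pa_sw_\delta=|\delta|^{-8/5}L_\delta w_\delta+e^{-\kappa s}\big(\kappa\vphi_\delta+|\delta|^{-8/5}L_\delta\vphi_\delta\big).$$
Multiply by $\bar w_\delta$, and apply \eqref{eq:gap} to $w_\delta$ and \eqref{eq:key} to $\bar w_\delta$. With $X=|\delta|^{-4/5}\|w_\delta^\perp\|_V$, we get
$$\frac12\frac{d}{ds}\|w_\delta\|^2\le-c_0X^2+\eta_\delta X+e^{-\kappa s}\,\mathrm{Re}\big(\kappa\la\vphi_\delta\bar w_\delta\ra-\lambda_\delta\,a(\bar w_\delta)\big).$$
Since $-c_0X^2+\eta_\delta X\le\eta_\delta^2/(4c_0)$, it follows that
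$$\|w_\delta(s)\|^2\le\|1-\vphi_\delta\|^2+\frac{s\,\eta_\delta^2}{2c_0}+2\,\mathrm{Re}\int_0^se^{-\kappa\sigma}\big(\kappa\la\vphi_\delta\bar w_\delta\ra-\lambda_\delta\,a(\bar w_\delta)\big)\,d\sigma .$$
We know that $\vphi_\delta\to1$ in $L^2(\TT)$, and so, by \eqref{eq:mode}, $w_\delta$ is bounded and tends to zero weakly-$*$ in $L^\infty((0,\infty);L^2(\TT))$. The right hand side thus tends to zero, and $u_\delta(s)\to e^{-\kappa s}$ in $L^2(\TT)$. \qed

\end{document}
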